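# The size and statistical cost of mass shifting under shape constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncating a normal distribution to the positive orthant can move its mass far from its mode. We determine the size of this shift for every scale matrix. In the Mahalanobis norm, the squared shift of the mean lies between $1/4$ and $18$ times the expected number of active constraints in constrained least squares. The result extends to every convex cone with nonempty interior, and to the bias of the posterior mean when the true function is flat. We then show that no choice of kernel, basis or dimension removes the effect. Among all log-concave priors supported on monotone functions, the best worst-case mean squared error has order $n^{-1/2}$, against the minimax order $n^{-2/3}$. For convex functions the orders are $n^{-3/4}$ and $n^{-4/5}$. We find the exact gain from mixing over or selecting among $M$ such priors, which is only a power of $\log M$, and show that empirical Bayes credible balls have worst-case coverage tending to zero. A global-local shrinkage prior attains the minimax rate up to a logarithm, while the same prior without its local scales misses it by a power of $n$.

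## 1 Introduction

Write $\mathcal N_{\mathcal C}(\mu,\Sigma)$ for the distribution on $\mathbb R^N$ with density

$$p(\theta)\propto \exp\{-(\theta-\mu)^{\mathrm T}\Sigma^{-1}(\theta-\mu)/2\}\,\mathbb 1_{\mathcal C}(\theta),\qquad \mathcal C=[0,\infty)^N .$$

For $\mu=0$ this density peaks at the origin, but its mass may lie elsewhere. Zhou, Ray, Pati and Bhattacharya (2020) studied a class of banded correlation matrices for which $\mathbb P(\theta_1\le t)$ tends to zero as the bandwidth grows, and named the effect *mass shifting*. Their motivation was shape-constrained regression. In a suitable basis, monotonicity or convexity becomes nonnegativity of the coefficients, and the truncated normal is a conjugate prior (Maatouk and Bay, 2017). Such priors were known to give biased fits where the true function is flat (Neelon and Dunson, 2004; Curtis and Ghosh, 2011). Zhou et al. attributed this to mass shifting and proposed multiplying each coefficient by its own heavy-tailed scale.

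Two questions arise. How large is the shift for a general $\Sigma$? And can the resulting bias be tuned away by a better kernel, a better basis, or a prior on the hyperparameters?

Theorem 1 answers the first question up to universal constants, with no assumption on $\Sigma$. The squared shift is comparable to the number of degrees of freedom that the constraint removes from least squares. Thus, at a flat truth, the more the constraint helps the posterior mode, the more it biases the posterior mean.

Theorem 3 answers the second question negatively, for all log-concave priors that respect the constraint. Together with Theorem 6, it gives the following worst-case mean squared errors from $n$ observations.

| Procedure | Monotone | Convex |
|---|---|---|
| Best constrained log-concave prior | $n^{-1/2}$ | $n^{-3/4}$ |
| Best use of $M$ such priors | $(n\log 2M)^{-1/2}\vee n^{-2/3}$ | $n^{-3/4}(\log 2M)^{-1/4}\vee n^{-4/5}$ |
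| Global-local prior (upper bound) | $(\log n/n)^{2/3}$ | $(\log n/n)^{4/5}$ |
| Minimax | $n^{-2/3}$ | $n^{-4/5}$ |

The first two rows are exact up to constants. The loss is caused by the truncation. An unconstrained log-concave prior is minimax over monotone functions up to a logarithm, and restricting it to those same functions makes it polynomially worse (Remark 1).

The journal version of Zhou et al. (2024) treats the prior and the posterior under several specific correlation structures. In probability the effect is known as entropic repulsion. Sharp asymptotics are available for the lattice free field (Bolthausen, Deuschel and Zeitouni, 1995) and for stationary fields with a spectral singularity (Feldheim, Feldheim and Muirhead, 2026). Theorem 1 does not give sharp constants, but it needs no structure. Hartigan (2004) showed that, under a flat prior on a cone, the posterior mean at the vertex has the same risk as the unconstrained estimator.

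On the statistical side, suboptimality has been proved for particular sparsity priors (Castillo, Schmidt-Hieber and van der Vaart, 2015; Bhattacharya et al., 2016). Agapiou and Wang (2024) proved it for all unconstrained Gaussian priors on inhomogeneous Besov classes, where Laplace priors do better (Agapiou, Dashti and Helin, 2021). Their argument reduces the problem to the theory of linear estimators (Donoho and Johnstone, 1998). That route is closed here: a truncated posterior has a nonlinear mean, and its mode can be minimax. Positive results under monotonicity use model selection priors (Han, 2021), projection (Chakraborty and Ghosal, 2021) or shrinkage (Okano et al., 2022; Zhou et al., 2024).

## 2 Mass shifting for an arbitrary scale matrix

### 2.1 Log-concave posteriors

Throughout, $|\cdot|$ and $|\cdot|_1$ are the Euclidean and $\ell_1$ norms, and $Z$ is a standard normal vector. The letters $c,C$ denote positive constants that may change from line to line. They are universal, except that they may depend on an exponent $A$ when one is present.

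A prior $\Pi$ on $\mathbb R^n$ is *log-concave* if it has a log-concave density, possibly improper, on some affine subspace. For data $y$, its posterior is the probability measure

$$\Pi_y(dx)\propto e^{-|y-x|^2/2}\,\Pi(dx).$$

We denote its mean by $m(y)$ and its covariance by $V(y)$, which is also the Jacobian of $m$.

**Lemma 1** (Hargé, 2004). *If $\Pi$ is log-concave and $X\sim\Pi_y$, then $\mathbb E\varphi(X-m(y))\le\mathbb E\varphi(Z)$ for every convex function $\varphi$.*

For a prior on a proper subspace, apply Hargé's theorem there and then use Jensen's inequality. The lemma gives $V(y)\preceq I$, so $m$ is 1-Lipschitz. It also gives

$$\mathbb E e^{\langle u,X-m(y)\rangle}\le e^{|u|^2/2},\qquad \mathrm{KL}(\nu\,\|\,\Pi_y)\ge\tfrac12|\mathrm{mean}(\nu)-m(y)|^2, \tag{2.1}$$

where the second inequality follows from the first by the variational formula for relative entropy.

Suppose that $\Pi$ is supported on a closed convex set $\mathcal K$, and write $m=m(y)$. The function

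$$\varphi(u)=\sup_{x\in\mathcal K}\{2\langle u,x-m\rangle-|x-m|^2\}=|u|^2-\mathrm{dist}(u+m,\mathcal K)^2$$

is convex, and $\varphi(X-m)=|X-m|^2$. Therefore

$$\operatorname{tr}V(y)\le\mathbb E\varphi(Z)=n-\mathbb E\,\mathrm{dist}(Z+m,\mathcal K)^2. \tag{2.2}$$

### 2.2 A two-sided law for the shift

Let $\mathcal C\subset\mathbb R^N$ be any closed convex cone with nonempty interior, and let $\Sigma$ be positive definite. For $W\sim\mathcal N(0,\Sigma)$, define

$$\delta=\mathbb E\min_{\theta\in\mathcal C}(\theta-W)^{\mathrm T}\Sigma^{-1}(\theta-W).$$

This is the statistical dimension of the polar of $\Sigma^{-1/2}\mathcal C$ (Amelunxen et al., 2014). For the orthant, it is the expected number of zero coordinates of the minimizer $\hat\theta$; see (2.5) below.

**Theorem 1.** *Let $\mu\sim\mathcal N(0,\Gamma)$ with $0\preceq\Gamma\preceq\Sigma$, let $\theta\mid\mu\sim\mathcal N_{\mathcal C}(\mu,\Sigma)$, and put $b=\mathbb E\theta$. Then*

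$$\tfrac14\,\delta\le b^{\mathrm T}\Sigma^{-1}b\le18\,\delta .$$

The case $\Gamma=0$ describes the truncated normal prior. The theorem also describes the posterior. In the model $Y=\Phi\theta+Z$ with prior $\mathcal N_{\mathcal C}(0,\Omega)$, the posterior is $\mathcal N_{\mathcal C}(\mu,\Sigma)$ with $\Sigma=(\Omega^{-1}+\Phi^{\mathrm T}\Phi)^{-1}$ and $\mu=\Sigma\Phi^{\mathrm T}Y$. When the true coefficient vector is zero, $\Gamma=\Sigma\Phi^{\mathrm T}\Phi\Sigma\preceq\Sigma$, and $b$ is exactly the bias of the posterior mean. No condition on $\Phi$ or $\Omega$ is needed.

For stationary matrices we obtain a necessary and sufficient condition for marginal mass shifting. The correlations may have either sign.

**Corollary 2.** *Let $\mathcal C$ be the orthant, let $\Sigma_N$ be a positive definite circulant correlation matrix with row sum $s_N$, and put $\pi_N=\mathbb P(\hat\theta_1=0)$. If $\theta\sim\mathcal N_{\mathcal C}(0,\Sigma_N)$, then*

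$$\tfrac14s_N\pi_N\le(\mathbb E\theta_1)^2\le18\,s_N\pi_N .$$

*Moreover, $\mathbb P(\theta_1\le t)\to0$ for every fixed $t$ if and only if $s_N\pi_N\to\infty$.*

*Proof.* By symmetry, $b^{\mathrm T}\Sigma_N^{-1}b=N(\mathbb E\theta_1)^2/s_N$ and $\delta=N\pi_N$. For $t\le\mathbb E\theta_1$, (2.1) gives $\mathbb P(\theta_1\le t)\le\exp\{-(\mathbb E\theta_1-t)^2/2\}$. Conversely, Markov's inequality gives $\mathbb P(\theta_1\le2\mathbb E\theta_1)\ge1/2$. ∎

### 2.3 Proof of Theorem 1

Multiplying by $\Sigma^{-1/2}$, we may assume that $\Sigma=I$ and $\Gamma\preceq I$. Let $\Pi$ be Lebesgue measure on $\mathcal C$, so that $\Pi_y=\mathcal N_{\mathcal C}(y,I)$ and $b=\mathbb E\,m(\mu)$.

*Step 1: the shift is comparable to the loss of variance.* Since $\mathcal C$ is a cone,

$$\int_{\mathcal C}e^{-|tx-y|^2/2}dx=t^{-N}\int_{\mathcal C}e^{-|x-y|^2/2}dx .$$

Differentiating at $t=1$ gives $\mathbb E\langle X,X-y\rangle=N$ for $X\sim\Pi_y$. Equivalently,

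$$D(y):=N-\operatorname{tr}V(y)=|m(y)|^2-\langle y,m(y)\rangle. \tag{2.3}$$

Put $\bar D=\mathbb ED(\mu)$, and abbreviate $m(\mu),V(\mu)$ to $m,V$ in this step. The Gaussian Poincaré inequality and Stein's identity give

$$\mathbb E|m-b|^2\le\mathbb E\operatorname{tr}(\Gamma V^2)\le\mathbb E\operatorname{tr}(\Gamma V)=\mathbb E\langle\mu,m\rangle .$$

Hence $|b|^2=\mathbb E|m|^2-\mathbb E|m-b|^2\ge\bar D$. In the other direction,

$$|b|^2\le\mathbb E|m-\mu|^2=\bar D+\mathbb E\langle\mu,\mu-m\rangle=\bar D+\mathbb E\operatorname{tr}\{\Gamma(I-V)\}\le 2\bar D .$$

We have shown that

$$\bar D\le|b|^2\le2\bar D. \tag{2.4}$$

*Step 2: the lower bound.* By (2.2) and Jensen's inequality, $\bar D\ge\mathbb E\,\mathrm{dist}(Z+b,\mathcal C)^2$. The triangle inequality and (2.4) give $\sqrt\delta\le\sqrt{\bar D}+|b|\le2|b|$.

*Step 3: the upper bound.* Let $P$ be the metric projection onto $\mathcal C$. It is the 1-Lipschitz gradient of a convex function, so its Jacobian $P'$ is almost everywhere symmetric with eigenvalues in $[0,1]$. Also $\langle Pz,z-Pz\rangle=0$. By Stein's identity,

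$$\mathbb E\operatorname{tr}\{I-P'(Z)\}=\mathbb E|Z-PZ|^2=\delta,\qquad \mathbb E|PZ|^2=N-\delta. \tag{2.5}$$

For a linear image of the orthant, the trace counts the active constraints. The vector $a=\mathbb EPZ=-\mathbb E(Z-PZ)$ satisfies $|a|^2\le\delta$.

The idea is to rotate a truncated normal vector against an independent normal vector, using $P$ to stay inside the cone. Fix $y$, write $m=m(y)$, and let $X\sim\Pi_y$ be independent of $Z$. With $p=1/2$ and $q=\sqrt3/2$, set

$$U=pX+qPZ,\qquad U'=-qX+pZ .$$

Then $U\in\mathcal C$. The map $(X,Z)\mapsto(U,U')$ is Lipschitz. It is injective because $qU+pU'=q^2PZ+p^2Z$ is a strongly monotone function of $Z$. Its Jacobian determinant is $\det(p^2I+q^2P')$. Concavity of the logarithm gives $\log(p^2+q^2\lambda)\ge(1-\lambda)\log p^2$ on $[0,1]$. So by (2.5), the expected log-determinant is at least $\delta\log p^2$.

Let $H$ be the relative entropy of the law of $(U,U')$ with respect to $\Pi_y\otimes\mathcal N(-qm,I)$. This reference measure has the same normalizing constant as the law of $(X,Z)$. Changing variables,

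$$\begin{aligned}
2H&\le\mathbb E\big(|U-y|^2+|U'+qm|^2-|X-y|^2-|Z|^2\big)+4\delta\log(1/p)\\
&=2pq\langle m,a\rangle-q^2|m|^2+2(1-p)\langle y,m\rangle-2q\langle y,a\rangle+\delta\{4\log(1/p)-q^2\}.
\end{aligned}$$

On the other hand, (2.1) applied to $U$ gives $2H\ge|qa-(1-p)m|^2$. Combine the two bounds, using $(1-p)^2+q^2=2(1-p)=1$ and (2.3):

$$D(y)\le\sqrt3\,\langle m(y)-y,a\rangle-\tfrac34|a|^2+2.03\,\delta .$$

Now average over $y=\mu$ and use (2.4):

$$\tfrac12|b|^2\le\sqrt3\,|b||a|-\tfrac34|a|^2+2.03\,\delta\le\tfrac14|b|^2+\tfrac94|a|^2+2.03\,\delta .$$

Since $|a|^2\le\delta$, this yields $|b|^2\le18\delta$. ∎

## 3 Consequences for Bayesian constrained regression

### 3.1 The best possible rates

We observe $Y=f+Z\in\mathbb R^n$, where $n\ge3$ and $f_i$ is the value of the regression function at $i/n$. Let $(\nabla x)_i=x_{i+1}-x_i$. For $r\in\{1,2\}$, define

$$\mathcal C_r=\{x:\nabla^rx\ge0\},\qquad\mathcal F_r=\{f\in\mathcal C_r:n^{r-1}|\nabla^rf|_1\le1\}.$$

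Thus $\mathcal F_1$ consists of monotone functions that rise by at most one, and $\mathcal F_2$ of convex functions whose slope rises by at most one. A *knot* of $f$ is an index $i$ with $(\nabla^rf)_i>0$, and $k(f)$ is the number of knots.

An *$M$-component procedure* consists of log-concave priors $\Pi^1,\dots,\Pi^M$ supported on $\mathcal C_r$, together with arbitrary data-dependent probability weights $\omega_h(Y)$. It reports $Q_Y=\sum_h\omega_h(Y)\Pi^h_Y$, and its risk is

$$\mathcal R(Q,f)=\mathbb E\int|x-f|^2\,Q_Y(dx).$$

Dividing by $n$ gives the mean squared errors of Section 1.

Linear images of log-concave distributions are log-concave. So the case $M=1$ includes every truncated normal prior that enforces the constraint, whatever its mean, kernel, basis and dimension, and however these depend on $n$. Larger $M$ includes hierarchical Bayes, empirical Bayes and cross-validation over a finite family.

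A simple example suggests the answer. Put a flat prior on monotone step functions with $K\ge2$ equal steps. Here $\delta=K-\sum_{k\le K}1/k$ (Amelunxen et al., 2014), so by Theorem 1 the squared bias at a flat truth has order $K$. A jump in the middle of a step costs order $n/K$. No $K$ makes both smaller than order $\sqrt n$. The next theorem shows that no constrained log-concave prior escapes this conflict.

**Theorem 3.** *For all $n\ge3$ and $M\ge1$, with the infimum taken over $M$-component procedures,*

$$\inf_Q\sup_{f\in\mathcal F_r}\mathcal R(Q,f)\asymp\max\Big\{\Big(\frac n{\log2M}\Big)^{1/(2r)},\ n^{1/(2r+1)}\Big\}.$$

*Suppose further that $\log 2M\le c\,n^{1/(2r+1)}$, and put $\rho=(n/\log2M)^{1/(2r)}$. For any $M$ such priors, with posterior means $m_h$, there is an $f\in\mathcal F_r$ with $k(f)\le C\log2M$ such that*

$$\mathbb P\Big\{\min_h|m_h(Y)-f|^2\ge c\rho\Big\}\ge1-e^{-c\rho}. \tag{3.1}$$

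On the event in (3.1), inequality (2.1) shows that $Q_Y\{|x-f|^2\le c\rho/4\}\le e^{-c\rho/8}$ for every choice of weights. So almost the whole posterior is displaced. For a single prior, this happens at a piecewise constant or piecewise linear function with a bounded number of pieces. To reach the minimax rate, $\log M$ must have order at least $n^{1/(2r+1)}$, and this order is enough.

**Remark 1.** For $r=1$ and $n$ a power of two, Appendix C.2 gives an unconstrained Laplace prior with risk at most $Cn^{1/3}\log n$ on $\mathcal F_1$. Its restriction to $\mathcal C_1$ is still log-concave, so it has worst-case risk at least $c\sqrt n$.

The posterior spread does not reveal this error.

**Theorem 4.** *Let $M\le n^A$, and let $\hat h(Y)$ be any rule for selecting one of $M$ log-concave priors supported on $\mathcal C_r$. Fix $\alpha\in(0,1)$ and $\kappa<1/(8r)$. Take the smallest ball about $m_{\hat h}(Y)$ with $\Pi_Y^{\hat h}$-probability at least $1-\alpha$, and multiply its radius by $n^\kappa$. The infimum over $f\in\mathcal F_r$ of the coverage probability of this ball tends to zero.*

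### 3.2 Proof of the lower bounds in Theorem 3

The main tool is a second form of mass shifting. If the posterior mean is close to many constraint boundaries at one data vector, then it cannot follow a rich family of changes in the data. Let $B_1$ be the unit $\ell_1$ ball in $\mathbb R^d$. The following lemma is proved in Appendix B.

**Lemma 2.** *Let $\Pi$ be log-concave, and let $L:\mathbb R^n\to\mathbb R^d$ be linear with $Lx\ge0$ on the support of $\Pi$. Fix $y$ and $R\ge\sqrt d$. Let $\mathcal V$ be a finite set of vectors satisfying*

$$|v|\le R,\qquad|m(y+v)-m(y)-v|\le\sqrt d .$$

*Then $\mathcal H=\operatorname{conv}\{Lm(y+v):v\in\mathcal V\}$ satisfies, for every $\eta>0$,*

$$\operatorname{vol}(\mathcal H+\eta B_1)^{1/d}\le\frac Cd\Big(\eta+\frac R{\sqrt d}\,|Lm(y)|_1\Big).$$

We apply it to functions whose knots can move independently in $J$ windows. Let $\gamma>0$ be a small universal constant, chosen below; the constants $C$ in Proposition 5 and its proof do not depend on it. For an integer $J$ with $1/\gamma\le J\le n^{1/(2r+1)}$, put

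$$K=\big\lfloor(n/J^{2r+1})^{1/(2r)}\big\rfloor,\quad d=JK,\quad w=\Big\lfloor\frac n{20d}\Big\rfloor,\quad\beta=\frac{n^{1-r}}{2J}.$$

Then $\frac12(n/J)^{1/(2r)}\le d\le(n/J)^{1/(2r)}$. Since $n\ge\gamma^{-3}$, we also have $w\ge\max\{2,n/(40d)\}$.

Window $j$ is the $j$th block of $20Kw$ consecutive indices, with centre $c_j=(20j-10)Kw$. For $a\in\{1,\dots,6K\}^J$, define $f^a$ as follows. Its first $r$ coordinates vanish, and $\nabla^rf^a$ equals $\beta$ at the $2J$ indices $c_j\pm(K+a_j)w$ and zero elsewhere. Then $f^a\in\mathcal F_r$.

Because the knots come in symmetric pairs, changing $a_j$ changes $f^a$ only inside window $j$, and by at most $J^{-r}$ in each coordinate. Thus

$$|f^a-f^{a'}|\le R:=\sqrt n\,J^{-r}.$$

Moreover $R^2=(n/J)J^{1-2r}\ge d^{2r}d^{1-2r}=d$.

**Proposition 5.** *For every log-concave prior supported on $\mathcal C_r$ and every $z\in\mathbb R^n$, the set*

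$$G=\{a:|m(f^a+z)-f^a|\le\gamma\sqrt d\}$$

*contains less than a fraction $e^{-\gamma J}$ of all $a$.*

*Proof.* Suppose that its density $\alpha$ is at least $e^{-\gamma J}$. Write $m^a=m(f^a+z)\in\mathcal C_r$ and $e^a=m^a-f^a$. Let $|e|_j$ be the norm of the restriction of $e$ to window $j$.

Let cell $(j,k)$ consist of the indices at distance less than $w/2$ from $c_j+(K+k)w$, for $1\le k\le6K$. Let $L_{jk}x$ be the sum of $\nabla^rx$ over this cell. These functionals are nonnegative on $\mathcal C_r$.

We use smooth cutoffs. For an interval $I$ and $\lambda\ge1$, there is a sequence $\phi$ with $\mathbb 1_I\le\phi\le1$ that vanishes at distance at least $\lambda$ from $I$, and whose $r$th differences are $O(\lambda^{-r})$ and nonzero at $O(\lambda)$ indices. Each cutoff below lies well inside one window $j$, so summation by parts gives

$$|\langle\phi,\nabla^re\rangle|\le C\lambda^{1/2-r}|e|_j. \tag{3.2}$$

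*Step 1: a good fit locates the knots.* Apply (3.2) with $\lambda=w/2$, first to the centre of cell $(j,a_j)$ and then to the interval spanned by all cells of window $j$. Since $\nabla^rm^a\ge0$,

$$L_{ja_j}m^a\ge\beta-Cw^{1/2-r}|e^a|_j,\qquad\sum_kL_{jk}m^a\le\beta+Cw^{1/2-r}|e^a|_j .$$

All the terms $L_{jk}m^a$ are nonnegative. Summing over $j$ and using Cauchy–Schwarz, we get for $a\in G$

$$\sum_{j,k}\big|L_{jk}m^a-\beta\mathbb 1\{k=a_j\}\big|\le C\gamma\sqrt{Jd}\,w^{1/2-r}\le C\gamma\,n^{1-r}. \tag{3.3}$$

*Step 2: a good fit is close to the boundary on flat regions.* Fix $a^0\in G$. In window $j$, retain the last $2K$ cells if $a_j^0\le3K$, and the first $2K$ cells otherwise. Let $L$ consist of the $d=JK$ functionals $L_{jk}$ for retained cells with odd $k$.

Apply (3.2) with $\lambda=Kw/2$ to the interval spanned by the retained cells of each window. These cutoffs vanish at all knots of $f^{a^0}$. Therefore

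$$\frac R{\sqrt d}\,|Lm^{a^0}|_1\le C\gamma R\sqrt J\,(Kw)^{1/2-r}\le C\gamma\,n^{1-r}.$$

Now use Lemma 2 with $y=f^{a^0}+z$ and $\mathcal V=\{f^a-f^{a^0}:a\in G\}$. Its hypothesis holds because $|e^a-e^{a^0}|\le2\gamma\sqrt d\le\sqrt d$. For $\mathcal H=\operatorname{conv}\{Lm^a:a\in G\}$, it gives

$$\operatorname{vol}(\mathcal H+\eta B_1)^{1/d}\le C(\eta+\gamma n^{1-r})/d. \tag{3.4}$$

*Step 3: the convex hull is large.* Index $u\in[-1,1]^d$ by the retained pairs $(j,k)$ with $k$ odd. Let $P_u$ be the product law on $a$ under which $a_j=k$ and $a_j=k+1$ have probabilities $(1+u_{jk})/(6K)$ and $(1-u_{jk})/(6K)$. The values that are not retained have probability $1/(6K)$ each.

Averaging $P_u$ over uniform $u$ gives the uniform law. Hence $\mathcal U=\{u:P_u(G)\ge\alpha/2\}$ occupies at least a fraction $\alpha/2\ge e^{-2\gamma J}$ of the cube.

For $u\in\mathcal U$, the conditional law $P_u(\cdot\mid G)$ has relative entropy at most $2\gamma J$ with respect to $P_u$. We argue as in Marton (1986). By superadditivity of relative entropy and Pinsker's inequality, the $\ell_1$ distances between the $J$ marginals of the two laws sum to at most $2\sqrt\gamma\,J$.

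The mean of $Lm^a$ under $P_u(\cdot\mid G)$ belongs to $\mathcal H$. By (3.3), it lies within $\ell_1$ distance $\eta=C\sqrt\gamma\,n^{1-r}$ of $\beta(\mathbf 1+u)/(6K)$. So $\mathcal H+\eta B_1$ contains all these points, and

$$\operatorname{vol}(\mathcal H+\eta B_1)^{1/d}\ge e^{-2\gamma}\frac\beta{3K}=e^{-2\gamma}\frac{n^{1-r}}{6d}.$$

For small enough $\gamma$, this contradicts (3.4). ∎

To prove (3.1), take $J=\lceil2\gamma^{-1}\log2M\rceil$. This is admissible when $\log2M\le cn^{1/(2r+1)}$, and it gives $d\asymp\rho$. Put

$$T_a(z)=\min_h|m_h(f^a+z)-f^a| .$$

By Proposition 5 and a union bound, for every $z$ at least half of all $a$ satisfy $T_a(z)>\gamma\sqrt d$. By Fubini's theorem, some $a$ has $\mathbb P\{T_a(Z)>\gamma\sqrt d\}\ge1/2$. As $T_a$ is 1-Lipschitz, Gaussian concentration gives $\mathbb P\{T_a(Z)\le\gamma\sqrt d/2\}\le e^{-\gamma^2d/8}$. This proves (3.1). Also $\mathcal R(Q,f^a)\ge\mathbb ET_a(Z)^2\ge c\rho$.

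For larger $M$, only the classical minimax lower bound $cn^{1/(2r+1)}$ is needed. For large $n$, it follows from Assouad's lemma with $J=\lfloor n^{1/(2r+1)}\rfloor$, $K=1$ and $a\in\{1,2\}^J$. Indeed, changing one $a_j$ moves $f^a$ within its own window by a squared distance of order $\beta^2w^{2r-1}\asymp1$. For bounded $n$, the bound holds because $\mathcal F_r$ contains all constants. ∎

The matching upper bound and Theorem 4 are proved in Appendix C.

## 4 Local scales as a remedy

We now compare the priors in the numerical study of Zhou et al. (2020), with known noise variance. Let $\Phi_1,\dots,\Phi_N\in\mathcal C_r$ be the basis vectors described in Appendix A, and set

$$x=x_0+\tau\sum_{j=1}^N\lambda_j\theta_j\Phi_j,\qquad\theta\sim\mathcal N_{\mathcal C}(0,\Sigma_{\nu,\ell}).$$

Here $\mathcal C$ is the orthant, and $x_0$ has a flat prior on polynomials of degree less than $r$. The matrix $\Sigma_{\nu,\ell}$ is the Matérn correlation matrix on the grid. Its smoothness and length scale $(\nu,\ell)$ have an arbitrary prior on $[1/2,1]\times[1/10,1]$. Let $Q$ denote the full posterior.

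**Theorem 6.** *Let $2\le N\le n^A$.*

*(a) Suppose that all $\lambda_j=1$, and that $\tau$ either equals one or is standard half-Cauchy. Then, for large $n$,*

$$\sup_{f\in\mathcal F_r}\mathcal R(Q,f)\ge c\,(n/\log n)^{1/(2r)} .$$

*(b) Suppose that $N>n$, and that $\tau,\lambda_1,\dots,\lambda_N$ are independent standard half-Cauchy variables. Then, for every $f\in\mathbb R^n$,*

$$\mathcal R(Q,f)\le C\inf_{g\in\mathcal F_r}\big\{|f-g|^2+(k(g)+1)\log n\big\}.$$

*In particular, $\sup_{f\in\mathcal F_r}\mathcal R(Q,f)\le Cn^{1/(2r+1)}(\log n)^{2r/(2r+1)}$.*

Thus learning the kernel and a global scale cannot repair the polynomial loss, while local scales do. On the functions with boundedly many pieces that defeat any single log-concave prior, the global-local prior has risk $O(\log n)$. Part (b) uses a standard prior-mass argument. We include it so that both priors are compared on the same class and under the same loss.

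## 5 Discussion

Mass shifting has an intrinsic size, the statistical dimension of the polar cone. It also has an unavoidable cost for any prior that is both log-concave and supported on the monotone or convex cone. To recover the minimax rate one must give up one of these two properties. Local scales give up the first. Methods that project an unconstrained posterior give up the second.

The results have some limits. Theorem 1 concerns the Mahalanobis norm and the vertex of the cone, and its constants are not optimized. Theorem 3 is a worst-case statement, in which the unfavourable function may depend on the prior and on $n$. For mixtures, it bounds the error of the posterior distribution and of each component mean, but not that of the average of those means. For $M>1$, our matching procedure selects a component by least squares, and we have not shown that fully Bayesian weights attain the same order.

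## Appendix A: The basis of Maatouk and Bay

Let $u_j=(j-1)/(N-1)$ for $1\le j\le N$, and let $h_j(t)=\{1-(N-1)|t-u_j|\}_+$. The vector $\Phi_j$ lists the values at $i/n$ of the $r$-fold integral of $h_j$ from zero. Its entries lie in $[0,1/(N-1)]$.

The Matérn spectral density is a normalized multiple of $(2\nu/\ell^2+\omega^2)^{-\nu-1/2}$. On our parameter range it is at least $c(1+\omega^2)^{-3/2}$, and its derivatives in $(\nu,\ell)$ have uniformly bounded $L^1$ norms. Hence the entries of $\Sigma_{\nu,\ell}$ are uniformly Lipschitz in $(\nu,\ell)$. Restricting the spectral integral to $|\omega|\le\pi(N-1)$ and using Parseval's identity gives the lower bound in

$$cN^{-2}I\preceq\Sigma_{\nu,\ell}\preceq NI. \tag{A.1}$$

## Appendix B: Proof of Lemma 2

For a random vector $U$, write $I_U(x)=\sup_u\{\langle u,x\rangle-\log\mathbb Ee^{\langle u,U\rangle}\}$ for its Cramér transform. Sublevel sets of this function are a familiar tool for log-concave measures (Latała and Wojtaszczyk, 2008).

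*Step 1: a large sublevel set.* Let $X\sim\Pi_y$ and $m=m(y)$. The log-Laplace transform of $X$ has gradient $m(y+u)$ and Hessian $V(y+u)\preceq I$ at $u$. Hence $I_X$ is 1-strongly convex, and $I_X(m)=0$.

For $v\in\mathcal V$, put $\Delta=m(y+v)-m$, so that $|\Delta|\le R$. Since $v$ is a subgradient of $I_X$ at $m+\Delta$, we have $I_X(m+\Delta)\le\langle v,\Delta\rangle-|\Delta|^2/2$. With $t=\sqrt d/R\le1$, strong convexity gives

$$I_X(m+t\Delta)\le tI_X(m+\Delta)-\tfrac12t(1-t)|\Delta|^2\le t\langle v-\Delta,\Delta\rangle+\tfrac12t^2|\Delta|^2\le2d .$$

By convexity, the same bound holds on the convex hull of the points $m+t\Delta$.

Let $\xi$ have $d$ independent standard Laplace coordinates, independent of $X$, and put $U=LX+(t\eta/d)\xi$. Since $I_\xi(s)\le|s|_1$, we have $I_U(Lx+(t\eta/d)s)\le I_X(x)+|s|_1$. Therefore

$$(1-t)Lm+t(\mathcal H+\eta B_1)\subset\{I_U\le3d\}. \tag{B.1}$$

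*Step 2: a volume bound.* The density of $U$ is positive, continuous and log-concave. Write it as $g_0e^{-W}$, where $W$ is convex with minimum $W(x_0)=0$. Since $W(x)/2\ge W((x+x_0)/2)$,

$$\int e^{-W/2}\le2^d/g_0 .$$

If $u$ is a subgradient of $W/2$ at $x$, then

$$\mathbb Ee^{\langle u,U-x\rangle}\le g_0e^{-W(x)/2}\int e^{-W/2}\le2^de^{-W(x)/2}.$$

So $e^{-I_U}\le2^de^{-W/2}$. Integrating gives $\operatorname{vol}\{I_U\le3d\}\le(4e^3)^d/g_0$.

*Step 3: the constraint.* Because $LX\ge0$, we have $\mathbb E|LX|_1=|Lm|_1$. Thus $\mathbb E|U|_1\le\sigma:=|Lm|_1+t\eta$. By Markov's inequality,

$$\tfrac12\le\mathbb P(|U|_1\le2\sigma)\le g_0(4\sigma)^d/d!,$$

so $1/g_0\le(C\sigma/d)^d$. Together with (B.1) and Step 2, this gives $t\operatorname{vol}(\mathcal H+\eta B_1)^{1/d}\le C\sigma/d$, as claimed. ∎

## Appendix C: Remaining proofs

We use two auxiliary results, Lemmas 3 and 4, which are stated and proved in Appendix D.

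### C.1 The upper bound in Theorem 3

Let $J$ be the largest integer with $4^{J-1}\le M$ and $J^{2r+1}\le n$. Define $K$ and $d=JK$ as in Section 3.2, so that $d$ has the order claimed in the theorem.

For each set $S$ in Lemma 3, let $\mathcal K_S$ be the cone of vectors in $\mathcal C_r$ whose knots lie in $S$. Its dimension is at most $4d+r$. Take Lebesgue measure on $\mathcal K_S$ as a prior, and select the cone closest to $Y$. Call it $\mathcal K$, and let $\hat f$ be the projection of $Y$ onto it.

For $t<1$, the map $x\mapsto\hat f+t(x-\hat f)$ sends $\mathcal K$ into itself. Hence

$$\int_{\mathcal K}e^{-|\hat f+t(x-\hat f)-Y|^2/2}dx\le t^{-\dim\mathcal K}\int_{\mathcal K}e^{-|x-Y|^2/2}dx .$$

Differentiating at $t=1$ gives $\int\langle x-Y,x-\hat f\rangle\,dQ_Y\le\dim\mathcal K$. Since $\langle\hat f-Y,x-\hat f\rangle\ge0$ on $\mathcal K$, it follows that $\int|x-\hat f|^2dQ_Y\le4d+r$.

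Let $g$ be the approximation to $f$ from Lemma 3, so that $|f-g|^2\le Cd$. From $|Y-\hat f|\le|Y-g|$ we get

$$|\hat f-f|^2\le|g-f|^2+2\langle Z,\hat f-g\rangle .$$

The vector $\hat f-g$ lies in one of at most $4^{J-1}$ fixed subspaces of dimension at most $8d+r$. The largest squared norm of the projections of $Z$ onto them has expectation at most $C(d+J)\le Cd$. Hence $\mathbb E|\hat f-f|^2\le Cd$, and $\mathcal R(Q,f)\le Cd$. ∎

### C.2 Proof of Remark 1

Consider one observation $y=\theta+z$ and a Laplace prior with rate $\lambda\ge1$. The posterior variance is at most one, and the posterior mean is within $\lambda$ of $y$. So the posterior loss is at most $1+(\lambda+|z|)^2$.

If $|y|\le\lambda/2$, the posterior of $|x|$ is stochastically dominated by an exponential law with rate $\lambda/2$. The posterior loss is then at most $2\theta^2+16/\lambda^2$. Use this second bound when $|\theta|$ and $|z|$ are both at most $\lambda/4$, and the first bound otherwise. The resulting risk is at most $C(\lambda^{-2}+\lambda|\theta|)$.

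In the orthonormal Haar basis, the $2^j$ coefficients of $f\in\mathcal F_1$ at level $j$ have $\ell_1$ norm at most $(n2^{-j})^{1/2}$. Use flat priors for the constant and for the levels with $2^j\le n^{1/3}$. On the other levels use independent Laplace priors with rates $(2^jn^{-1/3})^{1/2}$. Each of the $\log_2n$ levels contributes at most $Cn^{1/3}$ to the risk. ∎

### C.3 Proof of Theorem 4

Take $f$ from (3.1), so that $k(f)\le C\log n$. Consider any component and any $y$, and put $\varepsilon=|m(y)-f|$. By Lemma 4, the function $\varphi$ in (2.2), with $\mathcal K=\mathcal C_r$, satisfies

$$\varphi(Z)\le2\langle Z,f-m(y)\rangle+\sup_{s\ge0}\{2\zeta_f(s+\varepsilon)-s^2\}=2\langle Z,f-m(y)\rangle+2\zeta_f\varepsilon+\zeta_f^2 .$$

Thus $\operatorname{tr}V(y)\le C(\varepsilon\log n+\log^2n)$.

With probability tending to one, every component has $\varepsilon\ge c(n/\log n)^{1/(4r)}$ at $y=Y$. By Markov's inequality, the credible radius is then at most $C(\varepsilon\log n/\alpha)^{1/2}$. After multiplication by $n^\kappa$ it is still $o(\varepsilon)$, so the ball excludes $f$. ∎

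### C.4 Proof of Theorem 6

Let $\perp$ denote projection onto the orthogonal complement of the polynomials of degree less than $r$. Under the posterior, the polynomial component of $x$ is independent of $x^\perp$ and contributes $2r$ to the risk. The posterior of $x^\perp$ depends only on $Y^\perp$.

*Part (a).* Given $(\tau,\nu,\ell)$, the prior is log-concave and supported on $\mathcal C_r$. We reduce to a finite family. Let $\Lambda$ be the prior precision matrix of $\xi=\tau\theta$. The scaling argument that gave (2.3) shows that, under the conditional posterior,

$$\mathbb E\big\{\xi^{\mathrm T}\Lambda\xi+|\Phi^\perp\xi|^2-\langle y^\perp,\Phi^\perp\xi\rangle\big\}=N .$$

Hence $\mathbb E\,\xi^{\mathrm T}\Lambda\xi\le N+|y^\perp|^2/4$.

Suppose that $e^{-\eta}\Lambda\preceq\Lambda'\preceq e^\eta\Lambda$. The sum of the two relative entropies between the corresponding posteriors is

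$$\tfrac12(\mathbb E-\mathbb E')\,\xi^{\mathrm T}(\Lambda'-\Lambda)\xi\le(e^\eta-1)(N+|y^\perp|^2/4).$$

Take $\eta=1/(N+n)$. By (2.1), the two posterior means of $x$ differ by at most $C$ whenever $|y^\perp|^2\le9n$. This event has probability tending to one, uniformly over $\mathcal F_r$.

By Appendix A, the hyperparameters with $|\log\tau|\le n^2$ admit a net of size $n^C$ at this accuracy. Apply (3.1) to the net. For some $f\in\mathcal F_r$, with probability tending to one, every conditional posterior mean with $|\log\tau|\le n^2$ has squared error at least $c(n/\log n)^{1/(2r)}$.

It remains to discard $|\log\tau|>n^2$ in the half-Cauchy case. This event has prior probability at most $2e^{-n^2}$, and the likelihood $\exp(-|Y^\perp-\Phi^\perp\xi|^2/2)$ is at most one. By (A.1) and $\mathbb E\,\theta^{\mathrm T}\Sigma_{\nu,\ell}^{-1}\theta=N$, the prior probability of $|\Phi\xi|\le1$ is at least $n^{-C}$. So the marginal likelihood is at least $e^{-Cn}$ when $|Y^\perp|^2\le9n$. The discarded event therefore has posterior probability tending to zero.

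*Part (b).* Fix $g\in\mathcal F_r$ with $k$ knots. We first show that the prior satisfies

$$\Pi(|x^\perp-g^\perp|\le3)\ge n^{-C(k+1)}. \tag{C.1}$$

Up to a polynomial, $g$ is a nonnegative combination of $k$ unit steps ($r=1$) or unit hinges ($r=2$), with total weight at most one. Replace each by $(N-1)\Phi_j$, where $u_j$ is the nearest grid point at or to the left of its location. Since $N>n$, this changes each step or hinge by at most 2 in norm. So there is a $\xi^*\in[0,N]^N$ with at most $k$ nonzero entries and $|(\Phi\xi^*-g)^\perp|\le2$. As $|\Phi_j|\le1$, it suffices to have $|\tau\lambda_j\theta_j-\xi_j^*|\le1/N$ for all $j$.

Condition on $(\nu,\ell)$. By (A.1) and the identity just used, $|\theta|\le n^C$ with probability at least $3/4$. Given the other coordinates, $\theta_j$ has density proportional to $\exp(-a_1t^2-a_2t)$ on $t\ge0$. When those coordinates have norm at most $n^C$, we have $a_1+|a_2|\le n^{C'}$, so this density is at most $Cn^{C'}$ on $[0,n^{-C'}]$. A union bound shows that, for some $C_1$, all $\theta_j$ lie in $[n^{-C_1},n^{C_1}]$ with probability at least $1/2$.

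With probability at least $n^{-C}$, we have $\tau n^{C_1}N^2\in[1/2,1]$. On these two events, $n^{-C}\le\tau\theta_j\le N^{-2}$ for all $j$. For the coordinates with $\xi_j^*=0$, it suffices that $\lambda_j\le N$, which holds for all of them with probability at least $c$. For each other coordinate, it suffices that $\lambda_j$ lies in a given unit interval inside $[0,n^C]$, which has probability at least $n^{-C}$. This proves (C.1).

Now work in the complement of the polynomials and drop the symbol $\perp$. Let $\tilde\Pi$ be the prior conditioned on the event in (C.1). The posterior minimizes $\int|Y-x|^2d\nu+2\mathrm{KL}(\nu\|\Pi)$ over probability measures $\nu$. Comparing it with $\tilde\Pi$ and taking expectations gives

$$\mathbb E\int|x-f|^2dQ_Y\le(|f-g|+3)^2+C(k+1)\log n+2\,\mathbb E\int\langle Z,x-g\rangle\,dQ_Y .$$

By Lemma 4, $2\langle Z,x-g\rangle\le\frac12|x-f|^2+|f-g|^2+3\zeta_g^2$. Rearranging proves the oracle inequality. For the worst-case bound, use Lemma 3 with $K=1$ and $J\asymp(n/\log n)^{1/(2r+1)}$. ∎

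## Appendix D: Auxiliary results

The first lemma is an adaptive approximation in the manner of Birman and Solomjak (1967).

**Lemma 3.** *For integers $1\le J\le n$ and $K\ge1$, there is a family of at most $4^{J-1}$ sets, each of at most $4JK$ indices, with the following property. For every $f\in\mathcal F_r$, there is a $g\in\mathcal F_r$ whose knots lie in one of these sets and which satisfies*

$$|f-g|^2\le CnJ^{-1}(JK)^{1-2r}.$$

*Proof.* Split $\{1,\dots,n-r\}$ into $J$ consecutive blocks of at most $2n/J$ indices. Let $\mu_j$ be the sum of $n^{r-1}\nabla^rf$ over block $j$, and put $q_j=\max\{1,\lceil J\mu_j\rceil\}$. Then $\sum_jq_j\le2J-1$, which leaves at most $\binom{2J-1}J\le4^{J-1}$ possible vectors $q$.

Split block $j$ into at most $q_jK$ cells whose endpoints differ by at most $\lambda_j=2n/(JKq_j)$. The set associated with $q$ consists of all cell endpoints. Obtain $g$ from $f$ by keeping the first $r$ coordinates and moving the mass of $\nabla^rf$ in each cell to its endpoints, preserving total mass and first moment.

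A cell of mass $s$ in block $j$ changes at most $\lambda_j$ coordinates, each by at most $s\lambda_j^{r-1}$. Different cells change different coordinates. Hence

$$|f-g|^2\le n^{2-2r}\sum_j\mu_j^2\lambda_j^{2r-1}\le Cn(JK)^{1-2r}\sum_j\mu_j^2/q_j ,$$

and the last sum is at most $1/J$. ∎

**Lemma 4.** *For $g\in\mathcal C_r$, there is a random variable $\zeta_g\ge0$ with $\mathbb E\zeta_g^2\le C(k(g)+1)\log(en)$ such that $\langle Z,x-g\rangle\le\zeta_g|x-g|$ for all $x\in\mathcal C_r$.*

*Proof.* Cut $\{1,\dots,n\}$ after each knot of $g$. On each resulting interval, $x-g$ has nonnegative $r$th differences. Let $\zeta_g^2$ be the sum, over the intervals, of the squared norm of the projection of $Z$ onto the corresponding monotone or convex cone. In dimension $s$, this squared norm has expectation at most $C\log(es)$. This is proved by Amelunxen et al. (2014) for $r=1$ and by Bellec (2018) for $r=2$. ∎
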